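\documentclass[a4paper,twoside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\bb}{\mathbb}
\newcommand{\op}{\operatorname}
\newcommand{\mt}{\mathcal}
\newcommand{\ms}{\mathscr}
\newcommand{\Pic}{\op{Pic}}
\newcommand{\Sp}{\op{Sp}}
\newcommand{\HH}{\mathfrak H}
\newcommand{\tr}{^{\mathsf T}}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{CorA}[theoremalpha]{Corollary}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Lem}[Teo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}

\begin{document}
\title[The Picard group of the universal abelian variety]{An elementary computation of the relative Picard group of the universal abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fringuelli and Pirisi describing the relative Picard group of the universal principally polarized abelian variety with level $n$-structure over $\bb C$. The proof uses only the basic theory of abelian varieties and works for all $g\geq 2$ and $n\geq 1$. It includes an elementary proof that every section of the universal family is $n$-torsion.
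\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Franchetta conjecture, now a theorem, asserts that the canonical bundle generates the Picard group of the generic curve of genus $g\geq3$ (see \cite{AC,Sch}). Fringuelli and Pirisi \cite{FP} found its counterpart for abelian varieties. Let $\ms A_{g,n}$ be the stack of complex principally polarized abelian varieties of dimension $g$ with a symplectic level $n$-structure. Let $\ms X_{g,n}\to\ms A_{g,n}$ be the universal family and $\Lambda:\ms X_{g,n}\to\ms X_{g,n}^\vee$ its polarization. There are two evident sources of line bundles on $\ms X_{g,n}$ which are \emph{rigidified}, that is, trivialized along the zero section:
\begin{itemize}
\item[-] the pull-back $\mt L_\Lambda$ of the Poincar\'e bundle along $(\op{id},\Lambda)$, which induces $2\Lambda$;
\item[-] the rigidified $n$-th roots of the trivial bundle, a group which $\Lambda$ and the level structure identify with $(\bb Z/n\bb Z)^{2g}$.
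\end{itemize}
The main theorem of \cite{FP} says that, for $g\geq4$, at most a square root of $\mt L_\Lambda$ is missing from this list. We prove it in the following form.

\begin{theoremalpha}\label{main}
Let $g\geq 2$ and $n\geq 1$. Then
$$
\Pic(\ms X_{g,n})/\Pic(\ms A_{g,n})=
\begin{cases}
(\bb Z/n\bb Z)^{2g}\oplus \bb Z[\sqrt{\mt L_{\Lambda}}] & \text{for $n$ even,}\\
(\bb Z/n\bb Z)^{2g}\oplus \bb Z[\mt L_{\Lambda}] & \text{for $n$ odd.}
\end{cases}
$$
The first summand consists of the rigidified $n$-th roots of the trivial bundle, and $\sqrt{\mt L_\Lambda}$ is a symmetric rigidified line bundle with square $\mt L_\Lambda$.
\end{theoremalpha}

The cases $g=2,3$ with $n>1$ odd are left open in the arXiv version of \cite{FP}. As in that paper, the theorem also describes the line bundles defined only over an open part of the base.

\begin{CorA}[Abelian Franchetta conjecture]\label{cor}
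Let $g\geq2$ and $n\geq 1$. For every non-empty open substack $\ms U\subset\ms A_{g,n}$, restriction identifies the group in Theorem \ref{main} with $\Pic(\ms X_{g,n}|_{\ms U})/\Pic(\ms U)$.
\end{CorA}

The proof in \cite{FP} has two deep inputs. The first is the finiteness of the group of sections of $\ms X_{g,n}$, due to Shioda \cite{Shi} and Silverberg \cite{Sil} for $n\geq3$, and extended in \cite{FP} to $n=1,2$ by equivariant approximation. This finiteness can also be proved by differential geometry, as done by Mok and Mok--To \cite{Mok,MT}, or by combining Hodge theory with the vanishing of $H^1$ for arithmetic groups (see \cite{Hai} and \cite[\S\S3.2, 5.1]{And}). The second input is Putman's theorem on the divisibility of the Hodge bundle \cite{Put}. It excludes a square root at odd level, by way of the determinant formula in \cite{FC} and Grothendieck--Riemann--Roch. We use none of these results.

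From \cite{FP} we keep the plan of studying the exact sequence
$$
0\longrightarrow \{\text{sections of }\ms X_{g,n}\}\longrightarrow \Pic(\ms X_{g,n})/\Pic(\ms A_{g,n})\xrightarrow{\ \deg\ }\bb Z,
$$
where $\deg$ records the Chern class on a fiber. The main new point is the treatment of the kernel. A section lifts to a holomorphic function $z(\tau)\in\bb C^g$ of the period matrix $\tau$. Since a modular curve dominates only countably many elliptic curves, the derivative of $z$ in a rank one direction $vv\tr$ turns out to be a multiple of $v$. The mixed second derivative in the directions $vv\tr$ and $ww\tr$ is then a multiple of both $v$ and $w$, so it vanishes. Hence $z$ is affine, and monodromy forces the section to be $n$-torsion. The square root at odd level is excluded by applying three transvections to an Appell--Humbert semicharacter.

Several of the ingredients have a history. Restriction to a dense family of modular curves is an old device in the theory of Siegel modular forms, and our condition on the derivative of $z$ is in the spirit of Freitag's vanishing theorem \cite{Fre}. The final monodromy step is the one familiar from Manin's theorem of the kernel (see \cite{ACZ}). The dictionary between symmetric line bundles and quadratic forms goes back to Mumford \cite{Mum} and is developed in \cite{SB,PR}. Our construction at even level is a shortened form of the one in \cite[\S4]{FP}. The obstruction at odd level is a version of the classical fact that $\Sp_{2g}(\bb F_2)$ fixes no quadratic refinement of the symplectic form when $g\geq2$.

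Section \ref{s1} collects the standard facts that we use. Section \ref{s2} determines the sections of $\ms X_{g,n}$, and Section \ref{s3} establishes the exact sequence above. Section \ref{s4} computes the image of $\deg$ and proves Theorem \ref{main} and Corollary \ref{cor}. Everything is over $\bb C$, and all sections of and line bundles on $\ms X_{g,n}$ are algebraic. Vectors are columns, and $e_1,\dots,e_g$ is the standard basis of $\bb Z^g$.

\section{The uniformization of $\ms X_{g,n}\to\ms A_{g,n}$.}\label{s1}

We begin with period matrices, referring to \cite[Ch.~8]{BL} and \cite[Ch.~7]{MFK}. Put
$$
H=\bb Z^g\oplus\bb Z^g,\qquad \omega\big((a,b),(a',b')\big)=a\cdot b'-b\cdot a'.
$$
Let $\HH_g$ be the Siegel space of complex symmetric $g\times g$ matrices with positive definite imaginary part. For $\tau\in\HH_g$ define
$$
p_\tau:H\otimes\bb C\to\bb C^g,\quad p_\tau(a,b)=a-\tau b,\qquad\qquad A_\tau=\bb C^g/p_\tau(H).
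$$
The restriction of $p_\tau$ to $H\otimes\bb R$ is bijective, and $H_1(A_\tau,\bb Z)=H$. The torus $A_\tau$ has a principal polarization with class $\omega$, and a level $n$-structure given by the points $p_\tau(x)/n$, $x\in H$. We choose the root of unity in the definition of a symplectic level structure so that this one is symplectic. Any other choice gives an isomorphic stack and universal family.

The stack $\ms A_{g,n}$ is smooth, irreducible and Deligne--Mumford, and it is a quasi-projective variety for $n\geq3$. The family $(A_\tau)$ is the pull-back of $\ms X_{g,n}$ along a holomorphic map $\HH_g\to\ms A_{g,n}$ which is surjective on $\bb C$-points.

A matrix $\gamma=\left(\begin{smallmatrix}\gamma_1&\gamma_2\\ \gamma_3&\gamma_4\end{smallmatrix}\right)\in\Sp_{2g}(\bb R)$ acts on $\HH_g$ by $\gamma\tau=(\gamma_1\tau+\gamma_2)(\gamma_3\tau+\gamma_4)^{-1}$, and
\begin{equation}\label{period}
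(\gamma_3\tau+\gamma_4)\tr\, p_{\gamma\tau}(\gamma x)=p_\tau(x)\qquad(x\in H\otimes\bb C).
\end{equation}
Let $\Gamma(n)$ be the kernel of $\Sp_{2g}(\bb Z)\to\Sp_{2g}(\bb Z/n\bb Z)$. For $\gamma\in\Gamma(n)$, formula \eqref{period} gives an isomorphism
\begin{equation}\label{iso}
A_\tau\longrightarrow A_{\gamma\tau},\qquad p_\tau(x)\longmapsto p_{\gamma\tau}(\gamma x)\qquad(x\in H\otimes\bb C),
\end{equation}
which respects polarizations and level structures. It is therefore compatible with every section of $\ms X_{g,n}$ and every line bundle on $\ms X_{g,n}$. The only elements of $\Gamma(n)$ that we need are the transvections
$$
T_u(x)=x+n\,\omega(u,x)\,u\qquad(u\in H).
$$

Next we recall three facts about line bundles.

\smallskip
\noindent(F1) \emph{The Picard scheme} (\cite[Ch.~6]{MFK}, \cite[Ch.~I, \S1]{FC}). For a projective abelian scheme $A\to S$, the rigidified line bundles are parametrized by a separated group scheme $Pic_{A/S}$. The dual $A^\vee$ is its open subgroup of fiberwise algebraically trivial bundles.

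The zero section identifies $\Pic(\ms X_{g,n})/\Pic(\ms A_{g,n})$ with the group of rigidified line bundles on $\ms X_{g,n}$, that is, with the group of sections of the relative Picard scheme. Since $\ms A_{g,n}$ is reduced, separatedness shows that a rigidified line bundle on $\ms X_{g,n}$ is determined by its restrictions to the $A_\tau$. For the same reason a section of $\ms X_{g,n}$ is determined by its values in the $A_\tau$.

\smallskip
\noindent(F2) \emph{The Appell--Humbert theorem} (\cite[\S\S2.2, 2.3]{BL}). The group $\Pic(A_\tau)$ is the group of pairs $(E,\chi)$ of the following kind. The form $E:H\times H\to\bb Z$ is, via $p_\tau$, the imaginary part of a hermitian form $h$ on $\bb C^g$, and $\chi:H\to U(1)$ is a \emph{semicharacter} for $E$:
$$
\chi(x+y)=\chi(x)\chi(y)(-1)^{E(x,y)}.
$$
The corresponding bundle is the quotient of $\bb C^g\times\bb C$ by the identifications
\begin{equation}\label{factor}
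(w,t)\sim\big(w+\ell,\ \chi(x)\,e^{\pi h(w+\ell/2,\,\ell)}\,t\big),\qquad \ell=p_\tau(x),\ x\in H.
\end{equation}
Its Chern class is $E$. It is algebraically trivial if and only if $E=0$, and symmetric if and only if $\chi^2=1$. Pull-back along a homomorphism corresponds to composing $E$ and $\chi$ with the induced map of lattices.

For example, $\chi_0(a,b)=(-1)^{a\cdot b}$ is a semicharacter for $\omega$, and the bundle $M$ given by $(\omega,\chi_0)$ induces the principal polarization. Hence $\mt L_\Lambda|_{A_\tau}\cong[2]^*M\otimes M^{-2}$ corresponds to $(2\omega,1)$.

\smallskip
\noindent(F3) \emph{Symmetric line bundles} (\cite[\S2]{Mum}, \cite[\S\S3.2, 3.4]{PR}). The symmetric rigidified line bundles inducing a given polarization of $A\to S$ are parametrized by a torsor under $A^\vee[2]$, hence by a finite \'etale cover of $S$. For any symmetric rigidified line bundle $\mt M$, the unique isomorphism $\mt M\cong[-1]^*\mt M$ respecting the rigidification acts on $\mt M|_{A[2]}$ by a locally constant function $\varepsilon_{\mt M}:A[2]\to\{\pm1\}$. Its formation commutes with base change.

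If $M$ is the symmetric bundle on $A_\tau$ given by $(E,\chi)$, this isomorphism is $(w,t)\mapsto(-w,t)$. Putting $w=-\ell/2$ in \eqref{factor}, we find
\begin{equation}\label{sign}
\varepsilon_M\big(p_\tau(x)/2\big)=\chi(x)\qquad(x\in H).
\end{equation}

\section{The sections of $\ms X_{g,n}$.}\label{s2}

From now on $g\geq2$. The goal of this section is a direct proof of the following result of Silverberg \cite{Sil} (for $n\geq 3$) and Fringuelli--Pirisi \cite{FP} (for $n=1,2$).

\begin{Teo}\label{MW}
For every $n\geq1$, the only sections of $\ms X_{g,n}\to\ms A_{g,n}$ are the $n^{2g}$ torsion sections given by the level structure.
\end{Teo}

\begin{Def}
A \emph{logarithm of level $n$} is a holomorphic map $z:\HH_g\to\bb C^g$ for which there is a section of $\ms X_{g,n}\to\ms A_{g,n}$ whose value in each $A_\tau$ is the class of $z(\tau)$.
\end{Def}

Every section has a logarithm, because $\HH_g$ is simply connected. For $v\in\bb R^g$ we write
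$$
\partial_vz(\tau)=\frac{d}{dt}\Big|_{t=0}z(\tau+t\,vv\tr).
$$
We will show that $\partial_vz(\tau)\in\bb Cv$. The first lemma proves one case of this, and the second moves that case around $\HH_g$.

\begin{Lem}\label{product}
If $z$ is a logarithm of any level, then $\partial_{e_1}z(\tau)\in\bb Ce_1$ for every diagonal $\tau\in\HH_g$.
\end{Lem}
\begin{proof}
Pulling the section back to a higher level, we may assume that its level $n$ is at least $3$. Then $\ms A_{1,n}$ is a smooth connected curve. Let $J$ be the Jacobian of its smooth completion, and write $C_t=\bb C/(\bb Z+t\bb Z)$ for $t\in\HH_1$. A non-constant morphism $\ms A_{1,n}\to C_t$ makes $C_t$ a quotient of $J$. Since $J$ has only countably many closed subgroups, such a morphism exists only for $t$ in a countable set $\Sigma$.

Fix $t_2,\dots,t_g\in\HH_1$ and an index $j\geq2$. The product $\ms X_{1,n}\times C_{t_2}\times\dots\times C_{t_g}$ is a principally polarized abelian scheme over $\ms A_{1,n}$ with a level $n$-structure. Evaluating our section on it and projecting to the $j$-th factor gives a morphism $\ms A_{1,n}\to C_{t_j}$. This morphism lifts to the function $t_1\mapsto z_j(\op{diag}(t_1,\dots,t_g))$, which is therefore constant if $t_j\notin\Sigma$. So $\partial_{e_1}z_j$ vanishes on a dense set of diagonal matrices, and by continuity on all of them.
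\end{proof}

\begin{Lem}\label{hecke}
Let $z$ be a logarithm of level $n$, let $U\in\op{GL}_g(\bb Q)$, and let $R$ be a rational symmetric matrix. Then a positive integer multiple of $\tau\mapsto U^{-1}z(U\tau U\tr+R)$ is a logarithm of some level.
\end{Lem}
\begin{proof}
This is the usual construction of a Hecke correspondence. The matrix
$$
\gamma=\begin{pmatrix}U&R\,(U\tr)^{-1}\\0&(U\tr)^{-1}\end{pmatrix}\in\Sp_{2g}(\bb Q)
$$
satisfies $\gamma\tau=U\tau U\tr+R$ and $p_{\gamma\tau}(\gamma x)=Up_\tau(x)$. Choose $N\geq1$ such that $N\gamma$ and $N\gamma^{-1}$ are integral. Then $NU$ induces an isogeny $f_\tau:A_\tau\to A_{\gamma\tau}$. It acts on $H$ as $N\gamma$, so it pulls $\omega$ back to $N^2\omega$. Its kernel consists of the points $p_\tau(N\gamma^{-1}x)/N^2$ with $x\in H$, and it sends $p_\tau(N\gamma^{-1}x)/(nN^2)$ to $p_{\gamma\tau}(x)/n$.

Put $m=3nN^2$. Over the variety $\ms A_{g,m}$, all the points of $A_\tau$ just listed are the values of torsion sections given by the level structure. So the kernels of the $f_\tau$ form a constant finite subgroup $K\subset\ms X_{g,m}[N^2]$. The quotient map $f:\ms X_{g,m}\to B=\ms X_{g,m}/K$ is an isogeny of abelian schemes with fibers $f_\tau$. The homomorphism $N^2\Lambda$ factors as $f^\vee\lambda f$ with $\lambda:B\to B^\vee$ a principal polarization, since this is a condition on finite \'etale kernels and it holds on each fiber. The images under $f$ of the sections $p_\tau(N\gamma^{-1}x)/(nN^2)$ give $B$ a level $n$-structure.

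We can thus evaluate on $B$ the section with logarithm $z$. As $N^2$ kills $K$, there is a homomorphism $f':B\to\ms X_{g,m}$ with $f'f=[N^2]$, and on the fibers it is induced by $NU^{-1}$. Applying $f'$, we obtain a section of $\ms X_{g,m}$ with logarithm $NU^{-1}z(\gamma\tau)$.
\end{proof}

The last lemma solves the differential condition.

\begin{Lem}\label{affine}
Let $z:\HH_g\to\bb C^g$ be holomorphic, with $\partial_vz(\tau)\in\bb Cv$ for all $\tau\in\HH_g$ and $v\in\bb R^g$. Then there is $x\in H\otimes\bb C$ such that $z(\tau)=p_\tau(x)$ for all $\tau$.
\end{Lem}
\begin{proof}
If $v$ and $w$ are linearly independent, then $\partial_v\partial_wz=\partial_w\partial_vz$ takes values in $\bb Cw\cap\bb Cv=0$. Such pairs are dense because $g\geq2$, so $\partial_v\partial_wz=0$ for all $v,w$. The matrices $vv\tr$ span the symmetric matrices. Hence $z(\tau)=a+L(\tau)$, where $a\in\bb C^g$ and $L$ is a linear map with $L(vv\tr)\in\bb Cv$.

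Define $b\in\bb C^g$ by $L(e_ie_i\tr)=-b_ie_i$, and put $L'(\tau)=L(\tau)+\tau b$. We still have $L'(vv\tr)\in\bb Cv$, and now $L'(e_ie_i\tr)=0$. Taking $v=e_i\pm e_j$ with $i\neq j$ gives
$$
L'(e_ie_j\tr+e_je_i\tr)\in\bb C(e_i+e_j)\cap\bb C(e_i-e_j)=0.
$$
So $L'=0$, that is, $z(\tau)=a-\tau b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MW}]
Let $z$ be a logarithm of level $n$. Apply Lemma \ref{product}, at the point $iI_g$, to the logarithm produced by Lemma \ref{hecke}. By the chain rule,
\begin{equation}\label{direction}
(\partial_{Ue_1}z)(R+iUU\tr)\in\bb C\,Ue_1
\end{equation}
for all $U\in\op{GL}_g(\bb Q)$ and all rational symmetric $R$. By continuity, \eqref{direction} holds for all $U\in\op{GL}_g(\bb R)$ and all real symmetric $R$. Now let $\tau=R+iY\in\HH_g$ and $0\neq v\in\bb R^g$. Choose an orthogonal matrix $O$ with $Oe_1$ proportional to $Y^{-1/2}v$, and take $U=Y^{1/2}O$. Then \eqref{direction} says that $\partial_vz(\tau)\in\bb Cv$. By Lemma \ref{affine}, $z(\tau)=p_\tau(x)$ for a fixed $x\in H\otimes\bb C$.

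Let $\gamma\in\Gamma(n)$. Since the section is compatible with \eqref{iso}, for every $\tau$ there is a unique $y_\tau\in H$ with $p_\tau(\gamma x-x)=p_\tau(y_\tau)$. It depends continuously on $\tau$, so it is a constant $y$. A vector killed by every $p_\tau$ is zero, and therefore $\gamma x-x=y\in H$. For $\gamma=T_u$, with $u$ running over a basis of $H$, this gives $n\,\omega(u,x)\in\bb Z$. As $\omega$ is unimodular, $nx\in H$. So the section is one of those given by the level structure.
\end{proof}

\section{The degree of a line bundle on $\ms X_{g,n}$.}\label{s3}

We now define the map $\deg$ of the introduction and identify its kernel.

\begin{Prop}\label{exact}
For every line bundle $\mt L$ on $\ms X_{g,n}$ there is an integer $\deg\mt L$ such that $c_1(\mt L|_{A_\tau})=(\deg\mt L)\,\omega$ for all $\tau$. The sequence
$$
0\longrightarrow(\bb Z/n\bb Z)^{2g}\longrightarrow\Pic(\ms X_{g,n})/\Pic(\ms A_{g,n})\xrightarrow{\ \deg\ }\bb Z
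$$
is exact, where the first term is the group of rigidified $n$-th roots of the trivial bundle.
\end{Prop}
\begin{proof}
The maps $p_\tau$ trivialize the family $(A_\tau)$ topologically, so the alternating form $E=c_1(\mt L|_{A_\tau})$ on $H$ does not depend on $\tau$. By \eqref{iso} it is invariant under $\Gamma(n)$. The equation $E(T_ux,T_uy)=E(x,y)$ reads
$$
\omega(u,x)\,E(u,y)=\omega(u,y)\,E(u,x).
$$
Thus $E(u,\cdot)$ is a multiple of $\omega(u,\cdot)$ for every $u\in H$. By unimodularity, $E(x,y)=\omega(Fx,y)$ for an endomorphism $F$ of $H$. Every non-zero $u$ is then an eigenvector of $F$, so $F$ is multiplication by an integer.

By (F1) and (F2), the kernel of $\deg$ is the group of sections of $\ms X_{g,n}^\vee$. Through the isomorphism $\Lambda$, Theorem \ref{MW} identifies it with $(\bb Z/n\bb Z)^{2g}$. In particular its elements are $n$-th roots of the trivial bundle. Conversely, every such root has degree zero.
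\end{proof}

\section{The universal theta bundle.}\label{s4}

By (F2) we have $\deg\mt L_\Lambda=2$, so it only remains to decide whether $\deg$ takes the value $1$.

\begin{Teo}\label{theta}
If $n$ is even, then $\mt L_\Lambda$ is the square of a symmetric rigidified line bundle on $\ms X_{g,n}$. If $n$ is odd, then no line bundle on $\ms X_{g,n}$ has degree $1$.
\end{Teo}

We first deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{theta}, the image of $\deg$ is freely generated by the degree of $\sqrt{\mt L_\Lambda}$ for $n$ even, and by the degree of $\mt L_\Lambda$ for $n$ odd. The decomposition now follows from Proposition \ref{exact}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Restriction is surjective because $\ms X_{g,n}$ is smooth: a line bundle on an open substack is extended by the double dual of any coherent extension. It is injective because $\ms U$ is dense in the reduced stack $\ms A_{g,n}$ and the relative Picard scheme is separated.
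\end{proof}

\begin{proof}[Proof of Theorem \ref{theta}]
\emph{Let $n$ be even.} By (F3), the symmetric rigidified line bundles inducing $\Lambda$ are parametrized by a finite \'etale cover $\ms N\to\ms A_{g,n}$. By (F2), its fiber over $A_\tau$ is the set of semicharacters $\chi:H\to\{\pm1\}$ for $\omega$.

Since $n$ is even, the level structure provides for each $x\in H/2H$ a $2$-torsion section $\sigma_x$ of $\ms X_{g,n}$ with values $p_\tau(x)/2$. The functions $\mt M\mapsto\varepsilon_{\mt M}(\sigma_x)$ are locally constant on $\ms N$. So the equations
$$
\varepsilon_{\mt M}(\sigma_x)=\chi_0(x)\qquad(x\in H/2H)
$$
define an open and closed substack of $\ms N$. By \eqref{sign}, it meets each fiber in the single point $\chi_0$. It is therefore a cover of degree one, and it defines a symmetric rigidified line bundle on $\ms X_{g,n}$. The square of this bundle restricts to $(2\omega,1)$ on every $A_\tau$, so it is $\mt L_\Lambda$ by (F1).

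\smallskip
\emph{Let $n$ be odd}, and suppose that $\mt L$ has degree $1$. We may assume that $\mt L$ is rigidified. The bundle $[-1]^*\mt L\otimes\mt L^{-1}$ has degree $0$, so its $n$-th power is trivial by Proposition \ref{exact}. Hence $\mt M=\mt L^n$ is symmetric. Let $(n\omega,\chi_\tau)$ be the pair describing $\mt M|_{A_\tau}$. Since $\varepsilon_{\mt M}$ is locally constant, \eqref{sign} shows that $\chi=\chi_\tau:H\to\{\pm1\}$ does not depend on $\tau$. By \eqref{iso}, it is invariant under $\Gamma(n)$.

Given a primitive vector $u\in H$, choose $x\in H$ with $\omega(u,x)=1$. Then
$$
\chi(x)=\chi(T_ux)=\chi(x+nu)=\chi(x)\,\chi(u)^n\,(-1)^{n^2},
$$
and so $\chi(u)=-1$. Apply this to $u_1=(e_1,0)$, $u_2=(e_2,0)$ and $u_1+u_2$. Since $\omega(u_1,u_2)=0$, we obtain
$$
-1=\chi(u_1+u_2)=\chi(u_1)\chi(u_2)=1,
$$
a contradiction.
\end{proof}

\end{document}
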